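\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ol}{\overline}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spc}{sp}

\begin{document}

\title[Suspension by a linear homotopy]{The suspension theorem for perversity cycles using a linear homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

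\subjclass[2020]{14C25, 14F42, 14F43}
\keywords{algebraic suspension, perversity, relative cycles, cocycles}

\begin{abstract}
We give a short proof of the Friedlander--Ross suspension theorem for perversity cycles and generalized cocycles. Suspension is inverted by slicing with a hypersurface and projecting, and the homotopy is linear interpolation in a line bundle. No Chow varieties or cdh-descent are used. The argument applies directly to quasi-projective varieties, where it removes the hypothesis of resolution of singularities without inverting the characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, we reprove the suspension theorem of E.~Friedlander and J.~Ross \cite{FR}. For a stratified variety $X$, they form a simplicial abelian group of $r$-cycles whose incidence with the strata is bounded by a perversity. The theorem says that passing from a cycle to its cone in the algebraic suspension $\Sigma(X)$ is a homotopy equivalence. It comes in three forms: for cycles on projective varieties, for cycles on quasi-projective varieties, and for generalized cocycles \cite[Thms.~4.1, 4.5, 6.6]{FR}. We obtain all three from one construction.

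The model for these results is the theorem of H.~B.~Lawson \cite{La}, made algebraic by Friedlander \cite{F}, extended to cocycles in \cite{FL}, and adapted to stratified complex varieties by P.~Gajer \cite{Ga}. Lawson's proof has two steps. Cycles meeting $X\subset\Sigma(X)$ properly are retracted onto cones by deformation to the normal cone. Arbitrary cycles are moved into that position using two projections from a hypersurface in a larger projective space. The later accounts known to us, such as \cite{Teh} and \cite{CH}, keep this plan. In \cite{FR} both steps take place on Chow varieties, so fields of definition must be tracked, and cocycles need a further study of rational maps to Chow varieties. The quasi-projective case is deduced from a localization theorem. That theorem rests on Voevodsky's acyclicity theorem \cite{FV}, and so requires either resolution of singularities or, by S.~Kelly's work \cite{Ke}, a perfect field and inversion of the characteristic.

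Our argument is as follows. Away from its vertex, $\Sigma(X)$ is a line bundle $\pi:L\to X$, and suspension is $\pi^*$. A hypersurface of degree $e$ missing the vertex gives a multisection $D\subset L$, and $\rho(\gamma)=\pi_*(D\cdot\gamma)$ satisfies $\rho\pi^*=e$. For the other composite, join the two projections $L\times_XL\to L$ by the smooth maps $(1-\lambda)w_1+\lambda w_2$. Pull $\gamma$ back, impose $w_2\in D$, and forget $w_2$. The result is $e\gamma$ at $\lambda=0$ and $\pi^*\rho(\gamma)$ at $\lambda=1$. Everything happens over $X$, so one dimension estimate controls all incidence conditions.

Several of the ideas are borrowed. Hypersurfaces of large degree, the dimension count which produces them, and the use of two consecutive degrees come from Lawson's argument as developed in \cite{La,F,FR}. Our homotopy can be regarded as performing his two moves at once. Constructing an inverse by slicing with a divisor, and checking it by comparing two copies of the fiber, is the pattern of V.~Voevodsky's cancellation theorem \cite{Vo}. The comparison of two copies goes back to M.~Atiyah's rotation trick \cite{At}. What we gain is a formula using only flat pull-back, proper intersection with a Cartier divisor, and finite push-forward, which can be applied to relative cycles directly.

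The paper is arranged as follows.

In Section \ref{sec:presheaves}, we recall relative cycles and put the incidence conditions for cycles and for cocycles in a common form. In Section \ref{sec:susp}, we state the result (Theorem \ref{thm:main}), deduce the statements of Friedlander and Ross (Corollary \ref{cor:FR}), and reduce the proof to the construction of one homotopy. Section \ref{sec:slice} constructs that homotopy.

Section \ref{sec:boundary} treats one remaining case, in which cycles on $X$ must avoid a subset $T$ while cycles on $\Sigma(X)$ may meet $\Sigma(T)$ in finitely many points. This case belongs to the statements in \cite{FR}, but Example \ref{ex:cancel} shows that moving effective cycles, as is done there, cannot prove it. We settle it with a lemma on polynomials in one variable.

The ground field $k$ is infinite, as in \cite{FR}, and otherwise arbitrary. Varieties are integral, geometric points take values in arbitrary algebraically closed extensions of $k$, and $\dim\emptyset=-\infty$. We take definitions from \cite{FR} but use none of its results.

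\section{Cycle presheaves with incidence conditions}
\label{sec:presheaves}

\textbf{Relative cycles.}
Let $R$ be a discrete valuation ring with fraction field $K$ and residue field $\kappa$, and let $\cV$ be an $R$-scheme of finite type. The specialization map $\spc:Z_r(\cV_K)\to Z_r(\cV_\kappa)$ sends a subvariety to the cycle of the special fiber of its closure.

Let $U$ be a variety with generic point $\eta$. An \emph{arc} centered at $u\in U$ is a morphism $\spec R\to U$ sending the generic point to $\eta$ and the closed point to $u$. Every point is the center of an arc. For a $k$-scheme $V$ of finite type, an element $\alpha$ of the Suslin--Voevodsky group $z(V,r)(U)$ is a collection of cycles $\alpha_u\in Z_r(V_{k(u)})$, for $u\in U$, such that
$$\spc\big((\alpha_\eta)_K\big)=(\alpha_u)_\kappa\qquad\text{for every arc centered at }u.$$
These groups form a presheaf, with pull-backs computed pointwise by extension of scalars \cite[Defn.~3.1.3, Thm.~3.3.1, Lemma 3.3.9]{SV}. Restricting to the closure of a point $\xi\in U$, we see that $|\alpha_u|$ lies in the closure of $|\alpha_\xi|$ whenever $u$ lies in the closure of $\xi$.

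The support $|\alpha|$ is the closure of $|\alpha_\eta|$ in $U\times V$. We call $\alpha$ \emph{equidimensional} if the fibers of $|\alpha|\to U$ have dimension at most $r$; this defines $z_{equi}(V,r)$. For a presheaf $\cF$, we write $\cF(\bu)$ for the simplicial abelian group $n\mapsto\cF(\Delta^n)$.

Flat pull-back, finite push-forward, and proper intersection with a Cartier divisor commute with extension of scalars. They also commute with specialization, in the following standard sense (compare \cite[\S3]{Vo}).

\begin{lemma}
\label{lem:sp}
Specialization commutes with flat pull-back of constant relative dimension and with finite push-forward. If an effective Cartier divisor $E\subset\cV$ contains no component of either fiber of the closure of $|\gamma|$, then $\spc(E\cdot\gamma)=E\cdot\spc(\gamma)$.
\end{lemma}

\begin{proof}
For the first sentence see \cite[\S3.6]{SV}. For the second, we may take $\gamma$ to be a subvariety, with closure $\cW$. The local ring $A$ of $\cW$ at a generic point of $E\cap\cW_\kappa$ is a two-dimensional domain. An equation $f$ of $E$ and a uniformizer $\varpi$ of $R$ form a system of parameters. By \cite[Lemma A.2.7]{Ful}, the two coefficients to be compared are the Euler characteristics of $\varpi$ acting on $A/f$ and of $f$ acting on $A/\varpi$. Each equals the Euler characteristic of the Koszul complex on $f,\varpi$.
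\end{proof}

\textbf{Incidence conditions.}
Give $\bP^{N+1}$ coordinates $[x_0:\dots:x_N:y]$, and put $v=[0:\dots:0:1]$. The projection $\bP^{N+1}-v\to\bP^N$ is a line bundle. For $Y\subset\bP^N$ locally closed, $\Sigma(Y)$ is the preimage of $Y$, together with $v$ if $Y$ is closed.

Fix quasi-projective varieties $B$ and $Y\subset\bP^N$ and an integer $r\geq\dim B$. We work with the line bundle
$$\pi:\ L=B\times(\Sigma(Y)-v)\ \longrightarrow\ V=B\times Y.$$

\begin{defn}
\label{def:allow}
Fix finitely many triples $(B_j,T_j,m_j)$, with $B_j\subset B$ and $T_j\subset Y$ locally closed and $m_j\in\mathbb Z$. For $K$ algebraically closed, a \emph{test set} with \emph{bound} $m=m_j$ is a set $T=b\times(T_j)_K\subset V_K$, where $b\in B_j(K)$. A cycle $\beta$ on $V_K$, respectively $\gamma$ on $L_K$, is \emph{allowable at $T$} if
$$\dim(|\beta|\cap T)\leq m,\qquad\text{respectively}\qquad\dim(|\gamma|\cap\pi^{-1}T)\leq m+1.$$
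Let $\cF\subset z(V,r)$ and $\cG\subset z(L,r+1)$ consist of the relative cycles $\alpha$ such that, for every geometric point $u$, the cycle $\alpha_u$ is allowable at every test set. Their equidimensional parts are $\cF_{equi}$ and $\cG_{equi}$.
\end{defn}

\begin{ex}
\label{ex:FR}
The presheaves of \cite{FR} are the following instances of $\cF$. Here $X$ is a quasi-projective variety of dimension $d$. In (2) and (3) it is stratified by closed sets $X\supset X^1\supset\dots\supset X^d$ with $\codim X^i\geq i$, and $\ol p$ is a perversity: $p_1=0$ and $p_{i+1}-p_i\in\{0,1\}$.
\begin{enumerate}
\item A finite incidence datum $(\cT,p)$ is a finite set $\cT$ of irreducible locally closed subsets of $X$, with integers $p(T)\geq0$. To obtain $z(X,r)_{\cT,p}$, take $B=\spec k$ and $Y=X$, and give $T\in\cT$ the bound $r-\codim T+p(T)$.
\item To obtain $z(X,r)_{\ol p}$, take $B=\spec k$ and $Y=X$, and give $X^i$ the bound $r-i+p_i$.
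\item Let $Y$ be projective of dimension $n$, and let $0\leq t\leq n$. To obtain $z^{t,\ol p}(X,Y)$, take $B=X$, $r=d+n-t$, and the triples $(X^i-X^{i+1},\,Y,\,n-t+p_i)$ for $0\leq i\leq d$. Here $X^0=X$, $X^{d+1}=\emptyset$ and $p_0=0$. (For $i=0$ the bound is written as an equality in \cite{FR}. This is automatic for a nonzero cycle: since $p_i<i$ for $i\geq1$, every component maps onto $X$.)
\end{enumerate}
\end{ex}

In (1) and (2), the conditions on $\Sigma(X)$ are imposed along the sets $\Sigma(T)$, and each bound goes up by one. If such a bound is negative and $v\in\Sigma(T)$, every nonzero cone violates it at $v$. The vertex must then be disregarded for the suspension map to be defined at all, and we do so. In every other case, disregarding $v$ does not change the presheaf.

\section{Suspension theorems}
\label{sec:susp}

Flat pull-back along $\pi$ visibly carries $\cF$ to $\cG$ and $\cF_{equi}$ to $\cG_{equi}$.

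\begin{thm}
\label{thm:main}
In the setting of Definition \ref{def:allow}, assume that $B=\spec k$ or that no bound equals $-1$. Then $\pi^*$ induces homotopy equivalences
$$\cF(\bu)\ \stackrel{\sim}{\to}\ \cG(\bu),\qquad\cF_{equi}(\bu)\ \stackrel{\sim}{\to}\ \cG_{equi}(\bu).$$
\end{thm}

We first record that this contains \cite[Thm.~4.1, Cor.~4.2, Thm.~4.5, Thm.~6.6]{FR}.

\begin{cor}
\label{cor:FR}
With the notation of Example \ref{ex:FR}, fiberwise suspension gives homotopy equivalences
\begin{align*}
z(X,r)_{\cT,p}(\bu)\ &\stackrel{\sim}{\to}\ z(\Sigma(X),r+1)_{\Sigma(\cT),p}(\bu),\\
z(X,r)_{\ol p}(\bu)\ &\stackrel{\sim}{\to}\ z(\Sigma(X),r+1)_{\ol p}(\bu),\\
z^{t,\ol p}(X,Y)(\bu)\ &\stackrel{\sim}{\to}\ z^{t,\ol p}(X,\Sigma(Y))(\bu),
\end{align*}
and likewise for the equidimensional presheaves.
\end{cor}

\begin{proof}
The complement of $L$ in $B\times\Sigma(Y)$ is empty or $B\times v$, so it has dimension at most $r$. Restriction to $L$ is therefore bijective on $(r+1)$-cycles over every field. It commutes with specialization, preserves and reflects equidimensionality, and turns suspension into $\pi^*$. Since the vertex plays no role in the incidence conditions, it identifies each target with $\cG$. Theorem \ref{thm:main} applies, because $B=\spec k$ in the first two cases and all bounds are non-negative in the third.
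\end{proof}

The theorem is a formal consequence of the next proposition, which we prove in Sections \ref{sec:slice} and \ref{sec:boundary}.

\begin{prop}
\label{prop:homotopy}
Under the hypotheses of Theorem \ref{thm:main}, let $U=\Delta^n$ and $\alpha\in\cG(U)$. For every sufficiently large $e$ there are $\rho\in\cF(U)$ and $h\in\cG(U\times\bA^1)$, equidimensional if $\alpha$ is, such that at each geometric point $u$ of $U$:
\begin{enumerate}
\item $h_{u,0}=e\alpha_u$ and $h_{u,1}=\pi^*\rho_u$;
\item if $\alpha_u=\pi^*\beta$, then $\rho_u=e\beta$;
\item if $\alpha_u=0$, then $h_{u,\lambda}=0$ for all $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Simplicial abelian groups are Kan complexes, so it suffices to show that $\pi^*$ is bijective on homotopy groups. The argument is the same for both maps.

Represent a class of degree $n$ in the target by $\alpha\in\cG(\Delta^n)$ with all faces zero. By (2) all faces of $\rho$ vanish, and by (3) $h$ vanishes on the product of each face with $\bA^1$. The standard subdivision of the prism $\Delta^n\times\bA^1$ \cite[Lemma 2.18]{MVW} therefore turns $h$ into a chain with boundary $\pi^*\rho-e\alpha$. So $e[\alpha]$ is in the image of $\pi^*$ for all large $e$, and hence so is $[\alpha]=(e+1)[\alpha]-e[\alpha]$.

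Next let $\beta\in\cF(\Delta^n)$ have all faces zero, and suppose $\pi^*[\beta]=0$. Choose $\alpha\in\cG(\Delta^{n+1})$ with faces $\pi^*\beta,0,\dots,0$. By (2), the faces of $\rho$ are $e\beta,0,\dots,0$. Thus $e[\beta]=0$ for all large $e$, and $[\beta]=0$.
\end{proof}

\section{Slicing with multisections}
\label{sec:slice}

\textbf{The homotopy.}
Call a form $P(x_0,\dots,x_N,y)$ of degree $e\geq1$ over a $k$-algebra \emph{monic} if its coefficient of $y^e$ is a unit. After base change to that algebra, $P$ defines a Cartier divisor $D\subset L$ which is finite and flat of degree $e$ over $V$. Let $q_1,q_2:L\times_VL\to L$ be the projections and put $D'=L\times_VD$, so that $q_1:D'\to L$ is also finite and flat of degree $e$. For a scalar $\lambda$, set
$$\mu_\lambda:L\times_VL\to L,\qquad\mu_\lambda(w_1,w_2)=(1-\lambda)w_1+\lambda w_2.$$
This map is smooth of relative dimension one, since $(\mu_\lambda,\,w_2-w_1)$ is a linear automorphism of $L\times_VL$. For an $(r+1)$-cycle $\gamma$ on $L$ over a field, we define
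$$\rho_P(\gamma)=\pi_*(D\cdot\gamma),\qquad h_{P,\lambda}(\gamma)=q_{1*}(D'\cdot\mu_\lambda^*\gamma)$$
whenever the intersections are proper.

\begin{lemma}
\label{lem:formula}
Let $P$ be a monic form of degree $e$ over an algebraically closed field $K$, and let $\lambda\in K$. Consider the following condition on a locally closed set $Z\subset L_K$:
\begin{equation}
\tag{$*_m$}
\dim Z\leq m+1\quad\text{and}\quad\dim(Z\cap D)\leq m.
\end{equation}
\begin{enumerate}
\item If $Z$ satisfies $(*_m)$, then $\dim(\mu_\lambda^{-1}Z\cap D')\leq m+1$.
\item If $|\gamma|$ satisfies $(*_r)$, then $\rho_P(\gamma)$ and $h_{P,\lambda}(\gamma)$ are defined, and
$$h_{P,0}(\gamma)=e\gamma,\qquad h_{P,1}(\gamma)=\pi^*\rho_P(\gamma).$$
Moreover $\rho_P(\pi^*\beta)=e\beta$ for every $r$-cycle $\beta$.
\item If in addition $T$ is a test set with bound $m$ and $|\gamma|\cap\pi^{-1}T$ satisfies $(*_m)$, then $\rho_P(\gamma)$ and $h_{P,\lambda}(\gamma)$ are allowable at $T$.
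\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\lambda\neq1$, the automorphism $(\mu_\lambda,w_2)$ identifies $\mu_\lambda^{-1}Z\cap D'$ with $Z\times_VD$, which is finite over $Z$. For $\lambda=1$, the set is $L\times_V(Z\cap D)$, a line bundle over $Z\cap D$.

(2) The intersections are proper by hypothesis and by (1). The cycle $D\cdot\pi^*\beta$ is the flat pull-back of $\beta$ to $D$, so it pushes forward to $e\beta$. Since $\mu_0=q_1$, the same argument for $D'\to L$ gives $h_{P,0}(\gamma)=e\gamma$. Since $\mu_1=q_2$ and $D'=q_2^*D$, flat base change \cite[Prop.~1.7]{Ful} gives
$$h_{P,1}(\gamma)=q_{1*}q_2^*(D\cdot\gamma)=\pi^*\pi_*(D\cdot\gamma).$$

(3) Put $Z=|\gamma|\cap\pi^{-1}T$. All our maps are over $V$, so
$$|\rho_P(\gamma)|\cap T\subset\pi(Z\cap D),\qquad|h_{P,\lambda}(\gamma)|\cap\pi^{-1}T\subset q_1(\mu_\lambda^{-1}Z\cap D').$$
Now apply $(*_m)$ and (1).
\end{proof}

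\textbf{Choice of hypersurface.}
Over an algebraically closed field, the degree of a locally closed subset of projective space means the sum of the degrees of the closures of its irreducible components. We use two classical facts \cite[Thm.~1, Prop.~3]{He}. The first is B\'ezout's inequality $\deg(Z\cap Z')\leq\deg Z\cdot\deg Z'$. The second is that a closed subvariety of degree at most $\delta$ is the common zero set of some forms of degree $\delta$.

Call a form over an algebraically closed field \emph{$\delta$-general} if it vanishes identically on no subvariety of $\bP^{N+1}$ of positive dimension and degree at most $\delta$. Products of $\delta$-general forms are $\delta$-general. In the next lemma, only $s=0$ is needed before Section \ref{sec:boundary}.

\begin{lemma}
\label{lem:general}
Given $\delta$, for every sufficiently large $e$ there is a monic form $Q$ of degree $e$ over $k$ such that
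$$Q_s=Q+sx_0^e+s^2x_1^e+\dots+s^{N+1}x_N^e$$
is $\delta$-general for every geometric point $s$ of $\bA^1$.
\end{lemma}

\begin{proof}
Let $\nu$ be the dimension of the space of forms of degree $\delta$. A point $a\in\bA^{\nu^2}$ is a list of $\nu$ such forms; let $C_a$ be their common zero set. Every closed subvariety of degree at most $\delta$ is some $C_a$. Let $H$ be the affine space of forms of degree $e$, and let $I\subset\bA^{\nu^2}\times H$ be the constructible set of pairs $(a,P)$ such that $C_a$ is infinite and $P$ vanishes on $C_a$.

Any $e+1$ distinct points impose independent conditions on $H$, as one sees from products of linear forms. Hence $\dim I\leq\nu^2+\dim H-e-1$. The forms $Q$ for which some $Q_s$ is not $\delta$-general lie in the image of $I\times\bA^1$ under $(a,P,s)\mapsto P-\sum s^{i+1}x_i^e$. For $e>\nu^2$ this image is not dense in $H$. Since $k$ is infinite, there is a $k$-point $Q$ outside its closure with $Q(v)\neq0$.
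\end{proof}

\begin{lemma}
\label{lem:family}
For $\alpha\in\cG(U)$ there is an integer $\delta$ with the following property. Let $P$ be a monic form over $\cO(U)$ which is $\delta$-general at every geometric point of $U$. Then the cycles $\rho_{P_u}(\alpha_u)$ and $h_{P_u,\lambda}(\alpha_u)$ are defined, and are allowable at every test set whose bound is not $-1$. They form relative cycles
$$\rho_P(\alpha)\in z(V,r)(U),\qquad h_P(\alpha)\in z(L,r+1)(U\times\bA^1),$$
which are equidimensional if $\alpha$ is.
\end{lemma}

\begin{proof}
Measure degrees in a Segre embedding of $B\times\bP^{N+1}$. Let $W$ range over
\begin{enumerate}
\item[(a)] the geometric fibers of the closure $\cW\subset L_R$ of $|\alpha_\eta|_K$, for all arcs in $U$;
\item[(b)] the sets $|\alpha_u|$, for all geometric points $u$;
\item[(c)] if $\alpha$ is equidimensional, the geometric fibers of $|\alpha|\to U$.
\end{enumerate}
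These sets have dimension at most $r+1$, and their degrees are bounded. For (a), this is because degree is constant in a flat projective family. Each set (b) is, after extension of scalars, a union of components of a set (a). The sets (c) are open in zero sets of a fixed number of forms of fixed degrees, so B\'ezout's inequality applies.

By B\'ezout's inequality again, a single $\delta$ bounds the degrees of all the sets $W\cap\pi^{-1}T$ and $W'\cap(b\times\bP^{N+1})$, where $T$ is a test set, $W'$ is a component of $W$, and $b$ is a point of $B$. Each of these sets lies in one linear space $b\times\bP^{N+1}$, so none of its positive-dimensional components lies in $D$.

Since $r+1>\dim B$, a component $W'$ of dimension $r+1$ has an infinite fiber over $B$, and so is not contained in $D$. Thus every $W$ satisfies $(*_r)$. If $T$ has bound $m\neq-1$, then $|\alpha_u|\cap\pi^{-1}T$ satisfies $(*_m)$: for $m\geq0$ this follows from the choice of $\delta$, and for $m\leq-2$ the set is empty. By Lemma \ref{lem:formula}, our cycles are defined and are allowable as claimed.

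An arc in $U\times\bA^1$ gives an arc in $U$ and a scalar $\lambda\in R$, so $D'$ and $\mu_\lambda$ are defined over $R$. Lemma \ref{lem:formula}(1), applied to the sets (a), shows that $D'$ contains no component of either fiber of $\mu_\lambda^{-1}\cW$. By Lemma \ref{lem:sp}, specialization commutes with each of the three operations defining $h_{P,\lambda}$. Hence $h_P(\alpha)$ is a relative cycle. The same argument with $D$ and $\cW$ applies to $\rho_P(\alpha)$.

Finally, the supports of $\rho_P(\alpha)$ and $h_P(\alpha)$ lie in the closed sets $\pi(|\alpha|\cap D)$ and $q_1(\mu_\lambda^{-1}|\alpha|\cap D')$, where $\lambda$ is now the coordinate on $\bA^1$. If $\alpha$ is equidimensional, these have fibers of dimension at most $r$ and $r+1$, by $(*_r)$ for the sets (c) and Lemma \ref{lem:formula}(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homotopy} when no bound equals $-1$]
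Take $\delta$ from Lemma \ref{lem:family} and $Q$ from Lemma \ref{lem:general}. Put $\rho=\rho_Q(\alpha)$ and $h=h_Q(\alpha)$. Properties (1) and (2) are Lemma \ref{lem:formula}(2), and (3) is clear.
\end{proof}

\section{Disjointness conditions}
\label{sec:boundary}

When $T$ has bound $-1$, condition $(*_{-1})$ asks $D$ to miss the finite set $|\alpha_u|\cap\pi^{-1}T$. This set moves with $u$, so a fixed hypersurface need not miss it. We use instead a difference of two moving hypersurfaces whose offending components cancel. The polynomials below resemble those used to define the slicing divisor in \cite[\S4]{Vo}.

\begin{lemma}
\label{lem:cancel}
Let $U$ be a reduced affine $k$-scheme of finite type. Let $\Omega\subset U\times\bA^1$ be a subset such that $\Omega\cap(U'\times\bA^1)$ is not dense in $U'\times\bA^1$ for any irreducible closed $U'\subset U$. Then there are monic $f,g\in\cO(U)[s]$ with $\deg f=\deg g+1$ such that, for every geometric point $(u,s)$ over $\Omega$, the rational function $f_u/g_u$ has neither a zero nor a pole at $s$.
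\end{lemma}

\begin{proof}
We use noetherian induction. The hypothesis, applied to the components of $U$, shows that $\Omega$ is not dense. So some nonzero $c\in\cO(U)[s]$ vanishes on $\Omega$. The coefficients of $c$ have a common zero set $U_1\neq U$. Lift a solution over $U_1$ to monic polynomials $f_1,g_1$ over $U$; if $U_1$ is empty, take $f_1=s$ and $g_1=1$. Choose $\ell>\deg c$ and put
$$f=f_1(f_1g_1)^\ell+c,\qquad g=g_1(f_1g_1)^\ell+c.$$
These are monic, and their degrees differ by one. Over $U_1$ we have $f/g=f_1/g_1$. Let $(u,s)$ lie over $\Omega$ with $u\notin U_1$. Then $c_u$ vanishes at $s$ to some order $j$ with $0<j<\ell$. If $f_1g_1$ is nonzero at $(u,s)$, then so are $f$ and $g$. Otherwise $f_u$ and $g_u$ both vanish at $s$ to order exactly $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:homotopy} when $B=\spec k$]
Choose $\delta$ and $Q$ as before. Let $\Theta\subset L$ be the union of the sets $\pi^{-1}T_j$ with $m_j=-1$, so that each $|\alpha_u|\cap\Theta$ is finite. Let $\Omega$ be the set of $(u,s)$ such that $Q_s$ vanishes somewhere on $|\alpha_u|\cap\Theta$.

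We check the hypothesis of Lemma \ref{lem:cancel}. Let $U'$ have generic point $\xi$. The constructible set $A=\ol{|\alpha_\xi|}\cap(U'\times\Theta)$ has finite generic fiber, and $A_u\supset|\alpha_u|\cap\Theta$ for all $u\in U'$. So over $U'$, the set $\Omega$ lies in the constructible set of $(u,s)$ such that $Q_s$ vanishes somewhere on $A_u$. At any point of $L$ some $x_i$ is nonzero, so only finitely many $Q_s$ vanish there. This constructible set therefore has finite fiber over $\xi$, and is not dense.

Take $f,g$ from Lemma \ref{lem:cancel}. Let $P^f$ be the norm of $Q_s$ from $\cO(U)[s]/(f)$ to $\cO(U)$, and define $P^g$ likewise. At a geometric point $u$, the form $P^f$ is the product of the $Q_s$ over the roots $s$ of $f_u$, with multiplicity. Hence $P^f$ and $P^g$ are monic and everywhere $\delta$-general, and $\deg P^f-\deg P^g=e$. Put
$$\rho=\rho_{P^f}(\alpha)-\rho_{P^g}(\alpha),\qquad h=h_{P^f}(\alpha)-h_{P^g}(\alpha).$$
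Lemmas \ref{lem:family} and \ref{lem:formula}(2) give every assertion of the proposition except allowability at test sets $T$ with bound $-1$.

Let $n_s$ be the order of $f_u/g_u$ at $s$. Intersection is additive in the divisor, so
$$\rho_u=\sum_sn_s\,\rho_{Q_s}(\alpha_u),\qquad h_{u,\lambda}=\sum_sn_s\,h_{Q_s,\lambda}(\alpha_u).$$
If $n_s\neq0$, then $(u,s)$ does not lie over $\Omega$, so $|\alpha_u|\cap\pi^{-1}T$ satisfies $(*_{-1})$ for the divisor of $Q_s$. By Lemma \ref{lem:formula}(3), each term is allowable at $T$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Incidence conditions are imposed, here and in \cite{FR}, on the specializations $\alpha_u$, in which components may cancel. The following example shows that the case just treated depends on this.

\begin{ex}
\label{ex:cancel}
Take $X=\bP^1$, $X^1=\{0,\infty\}$ and $r=0$, so that the bound is $-1$. Let $a\in k-\{0,1\}$. Each of the lines $\Sigma(1),\Sigma(a)\subset\bP^2$ is joined to the line $y=0$ by a pencil containing neither $\Sigma(0)$ nor $\Sigma(\infty)$. So the theorem predicts that $[1]=[a]$ in $\pi_0(\cF(\bu))$. Indeed, $u\mapsto[u]-[au]$ lies in $\cF(\bA^1)$ and joins $0$ to $[1]-[a]$.

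Now replace $\cF$ and $\cG$ by the subpresheaves generated by their effective elements. The two pencils remain. But $\cF$ becomes the presheaf of finite correspondences to $\mathbb G_m$. Along such a correspondence from $\Delta^1$, the norm of the coordinate is a unit on $\Delta^1$, hence constant. Thus $[1]\neq[a]$, and suspension is not injective on $\pi_0$ for these smaller presheaves.

When no bound equals $-1$, Section \ref{sec:slice} does prove Theorem \ref{thm:main} for the smaller presheaves as well. One chooses $\delta$ for two effective elements with difference $\alpha$, and notes that $\rho_Q$ and $h_Q$ preserve effectivity.
\end{ex}

\end{document}
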